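\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\usepackage{enumitem}
\setenumerate{label=(\roman*)}

\DeclareMathOperator{\divsymb}{div}
\DeclareMathOperator{\dvol}{dV}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\Div}{DIV}
\DeclareMathOperator{\Integral}{INT}
\DeclareMathOperator{\Conf}{CONF}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}
\newcommand{\Rint}{{}^R\!\!\int}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\cI}{\widetilde{I}}
\newcommand{\cF}{\widetilde{F}}
\newcommand{\cS}{\widetilde{S}}
\newcommand{\cT}{\widetilde{T}}
\newcommand{\cX}{\widetilde{X}}
\newcommand{\cnabla}{\widetilde{\nabla}}
\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\cRm}{\widetilde{\Rm}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
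\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The space of renormalized curvature integrals]{The space of renormalized curvature integrals on Poincar\'e--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the renormalized integrals of even scalar Riemannian invariants on Poincar\'e--Einstein manifolds of even dimension $n$.
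For invariants of weight at least $-n$, each such integral is a multiple of the renormalized volume plus the convergent integral of a scalar conformal invariant, and that invariant is unique modulo natural divergences.
In arbitrary weight, a renormalized integral vanishes identically only if its integrand is a natural divergence at Einstein metrics.
As applications, we find all scalar conformal invariants of weight $-n$ that are natural divergences, give an explicit Gauss--Bonnet formula for the total $Q$-curvature, and prove a conjecture of Boulanger and Rovere on conformally invariant functionals for which Einstein metrics are critical.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A Poincar\'e--Einstein manifold $(M^n,g_+)$ has infinite volume, but in even dimensions its curvature still determines many finite global invariants.
Albin~\cite{Albin} showed that if $I$ is a scalar Riemannian invariant, then the \defn{renormalized curvature integral}
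\[
 \Rint I \dvol := \fp \int_{r>\varepsilon} I^{g_+} \dvol_{g_+}
\]
does not depend on the geodesic defining function $r$.
Taking $I=1$ gives the renormalized volume $\mV$~\cite{Graham}, and taking the Pfaffian $\Pf$ gives $(2\pi)^{n/2}\chi(M)$.
Throughout this paper $n\geq4$ is even, and all invariants are even, meaning that they do not depend on an orientation.
We call $I$ \defn{admissible} if it is a sum of invariants of weights $w\geq-n$, and we write $I(\bH)$ for its constant value on hyperbolic space.

These integrals are closely tied to conformal geometry.
Let $\Conf$ and $\Div$ be the spaces of scalar conformal invariants and of natural divergences of weight $-n$.
Let $\Integral$ be the space of invariants of weight $-n$ whose integrals over compact $n$-manifolds are conformally invariant.
Alexakis~\cite{Alexakis} proved that
\begin{equation}
 \label{eqn:alexakis}
 \Integral = \langle\Pf\rangle \oplus (\Conf+\Div).
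\end{equation}
Extending a formula of Anderson~\cite{Anderson}, Chang, Qing, and Yang~\cite{CQY} used this decomposition to write $\mV$ in terms of $\chi(M)$ and the convergent integral of some element of $\Conf$.

Case, Khaitan, Lin, Tyrrell, and Yuan~\cite{CKLTY} found such an element explicitly.
Their main result~\cite[Theorem~1.4]{CKLTY} converts $\Rint I\dvol$ into the integral of an element of $\Conf$ whenever $I$ is \emph{straightenable} of weight in $[-n,0)$.
They later proved an analogue for straightenable invariants of minimal submanifolds~\cite{CKLTY2}.
They speculated that every renormalized curvature integral can be computed by their method.
They also discovered that $\Conf\cap\Div\neq0$ when $n\geq8$, so that the conformal invariant in such a formula is not unique.

Our main result removes the straightenability hypothesis and identifies the ambiguity exactly.

\begin{theorem}
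 \label{thm:main}
 Let $I$ be an admissible scalar Riemannian invariant.
 There is an $\mI\in\Conf$ such that
 \begin{equation}
  \label{eqn:main}
  \Rint I\dvol = I(\bH)\,\mV + \int_M \mI \dvol
 \end{equation}
 on every Poincar\'e--Einstein $n$-manifold.
 This property determines $\mI$ uniquely modulo $\Conf\cap\Div$.
\end{theorem}

The invariant $\mI$ is computed from $I$ by a finite triangular procedure; see Remark~\ref{rk:algorithm}.
Together with Equation~\eqref{eqn:alexakis}, the theorem says that two apparently different families of global invariants are the same.

\begin{corollary}
 \label{cor:iso}
 The map $I\mapsto\Rint I\dvol$ is an isomorphism from $\Integral/\Div$ onto the space of admissible renormalized curvature integrals.
\end{corollary}

Admissibility cannot be dropped from Theorem~\ref{thm:main}; see Remark~\ref{rk:sharp}.
However, the linear relations among renormalized curvature integrals can be classified in all weights.

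\begin{theorem}
 \label{thm:vanishing}
 The following are equivalent for any scalar Riemannian invariant $I$.
 \begin{enumerate}
  \item $\Rint I\dvol=0$ on every Poincar\'e--Einstein $n$-manifold.
  \item $\Rint I\dvol=0$ for all Poincar\'e--Einstein metrics on the ball whose compactifications are sufficiently $C^2$-close to that of the hyperbolic metric.
  \item There is a natural one-form $F$ such that $I=\divsymb F$ at every metric with $\Ric=-(n-1)g$.
 \end{enumerate}
\end{theorem}

We next describe $\Conf\cap\Div$.
In the notation of the ambient space (see Section~\ref{sec:bg}), let $\mD\subset\Conf$ be the span of the invariants
\[
 i^\ast\bigl(\cDelta^{n/2-\ell}\,\cnabla^A\cT_A\bigr), \qquad 2\leq\ell\leq n/2,
\]
where $\cT$ is a natural ambient one-form of weight $2-2\ell$ with $\cX^A\cT_A=0$.
The inclusion $\mD\subset\Div$ is~\cite[Proposition~3.10]{CKLTY}.
There are no other examples:

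\begin{theorem}
 \label{thm:intersection}
 We have $\Conf\cap\Div=\mD$.
\end{theorem}

The proof gives a basis of $\Integral/\Div$ in every even dimension; see Corollary~\ref{cor:basis}.
The case $n=8$ was worked out by Chen and L\"u~\cite{ChenLu}.

Corollary~\ref{cor:iso} transfers identities from Einstein metrics to arbitrary metrics.
Let $Q$ be Branson's $Q$-curvature~\cite{Branson}, normalized to equal $(n-1)!$ on the unit sphere.
Let $\Pf_\ell(T):=2^{-\ell}(2\ell-1)!!\,T_{[a_1a_2}{}^{a_1a_2}\dotsm T_{a_{2\ell-1}a_{2\ell}]}{}^{a_{2\ell-1}a_{2\ell}}$ and $\mP_{\ell,n}:=i^\ast\bigl(\cDelta^{n/2-\ell}\Pf_\ell(\cRm)\bigr)$, as in~\cite{CKLTY}.
The next result removes the Einstein hypothesis from~\cite[Theorem~1.2]{CKLTY}.

\begin{theorem}
 \label{thm:Q}
 Every compact Riemannian $n$-manifold satisfies
 \[
  (2\pi)^{n/2}\chi(M)=\frac{1}{(n-2)!!}\int_M Q\dvol+\sum_{\ell=2}^{n/2}(-2)^{\ell-n/2}\frac{(\ell-1)!}{(n/2-1)!}\int_M\mP_{\ell,n}\dvol .
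 \]
\end{theorem}

Einstein metrics are critical for the total $Q$-curvature~\cite{GH,FG}.
Boulanger and Rovere~\cite{BR} conjectured that this characterizes $Q$ among conformally invariant Lagrangians.
They proved this for $n=8$, the cases $n\leq6$ being known; see also~\cite{AABOR}.
We prove the conjecture in all even dimensions.

\begin{theorem}
 \label{thm:BR}
 Let $I\in\Integral$.
 If the Euler--Lagrange tensor of $\int I\dvol$ vanishes at every metric with $\Ric=-(n-1)g$, then $I\in\langle\Pf,Q\rangle+\Div$.
\end{theorem}

Theorems~\ref{thm:main}, \ref{thm:vanishing}, and~\ref{thm:intersection} do not use Alexakis' theorem, while the other three statements do.

The existence part of Theorem~\ref{thm:main} comes from the observation that \emph{every} ambient scalar invariant is straight.
The main work is to prove that the resulting integrals are linearly independent, and this has two ingredients.
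First, we expand $\Rint I\dvol$ along Einstein perturbations of hyperbolic space.
The Fourier kernel of the first nonzero term continues analytically, and its leading pole is the symbol of $I$ at null covectors with sum zero.
This idea comes from the physics literature, where the pole is the flat space limit of Maldacena and Pimentel~\cite{MP} and Raju~\cite{Raju}.
Second, we show that a symbol which vanishes at such covectors comes from a natural divergence or from some $\Pf_p(W)$.
The latter is then detected by a lower order pole.
This algebraic statement is a precise form of the correspondence between Lagrangians and amplitudes used, for example, in~\cite{CGGHJM}.
Its proof is modeled on the descent arguments of local BRST cohomology~\cite{BBH}.

This paper is organized as follows:

In Section~\ref{sec:bg} we collect the background that we need.

In Section~\ref{sec:straight} we straighten all scalar invariants and construct spanning sets.

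In Section~\ref{sec:symbols} we classify the symbols that vanish at null covectors with sum zero.

In Section~\ref{sec:perturb} we study renormalized integrals near hyperbolic space.

In Section~\ref{sec:proofs} we prove Theorems~\ref{thm:main}, \ref{thm:vanishing}, and~\ref{thm:intersection}.

In Section~\ref{sec:applications} we prove Corollary~\ref{cor:iso} and Theorems~\ref{thm:Q} and~\ref{thm:BR}.

\section{Conventions and background}
\label{sec:bg}

We use the conventions of~\cite{CKLTY}.
In particular, $\Delta=\nabla^a\nabla_a$, the Weyl tensor is $W$, and a natural tensor is a linear combination of partial contractions of tensor products of $g$ and the tensors $\nabla^j\Rm$.
A natural tensor has weight $w$ if it scales by $c^w$ under $g\mapsto c^2g$.
We write the Einstein condition as $\Ric=2\lambda(n-1)g$, and call an Einstein metric \defn{normalized} if $\lambda=-1/2$.

A \defn{Poincar\'e--Einstein manifold} is a normalized Einstein manifold that is conformally compact of class $C^2$ with smooth conformal infinity.
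Since $n$ is even, near infinity it can be written~\cite{CDLS,FG} as $g_+=r^{-2}(dr^2+g_r)$, with $g_r$ smooth up to $r=0$ and
\begin{equation}
 \label{eqn:expansion}
 g_r=\sum_{j=0}^{n/2-1}r^{2j}\gamma^{(2j)}+r^{n-1}\gamma^{(n-1)}+O(r^n).
\end{equation}
Here the $\gamma^{(2j)}$ are natural tensors of the boundary metric $\gamma^{(0)}$, and $\gamma^{(n-1)}$ is trace-free.

Let $\cg=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho$ be the straight and normal ambient metric~\cite{FG} of $(M,g)$.
Set $\cX:=t\partial_t$, $i(x):=(1,x,0)$, and $\pi(t,x,\rho):=x$.
Then $\cnabla\cX$ is the identity and $\cX$ annihilates $\cRm$.
Hence the contraction of $\cX$ into any index of $\cnabla^j\cRm$ is a linear combination of permutations of $\cnabla^{j-1}\cRm$.
If $\cI$ is an ambient scalar invariant of weight at least $-n$, then $i^\ast\cI$ is a conformal invariant, and it is zero if each term of $\cI$ has a covariant derivative of the ambient Ricci tensor as a factor.
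The space $\Conf$ is spanned by the restrictions of the complete contractions of weight $-n$ with at least two curvature factors.
See~\cite{BEG} and~\cite[Chapters~6 and~9]{FG} for these facts.

If $g$ is Einstein, then $\cg=2\,dt\,d(t\rho)+\tau^2g$ with $\tau:=t(1+\lambda\rho)$, and $\cRm=\tau^2\pi^\ast W$.
Following~\cite{CKLTY}, an ambient scalar invariant $\cI$ of weight $w$ is \defn{straight} if there is a scalar Riemannian invariant $I'$ of weight $w$ with $\cI=\tau^w\pi^\ast I'$ for all Einstein metrics.
One then calls $I'$ \defn{straightenable}.
If $w=-2\ell\geq-n$ and $g$ is normalized, then~\cite[Proposition~3.7]{CKLTY}
\begin{equation}
 \label{eqn:laplacians}
 i^\ast\bigl(\cDelta^{n/2-\ell}\cI\bigr)=\prod_{j=\ell}^{n/2-1}(\Delta+c_j)\,I', \qquad c_j:=2j(n-1-2j).
\end{equation}
For $1\leq\ell\leq n/2$ we set $b_\ell:=\prod_{j=\ell}^{n/2-1}c_j>0$.

\section{Straightening and symbols}
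\label{sec:straight}

A complete contraction of $\nabla^{j_1}W\otimes\dotsm\otimes\nabla^{j_p}W$ has \defn{type} $(p,\ell)$ if $2p+\sum j_i=2\ell$.
Its weight is then $-2\ell$.
Let $\sC_{p,\ell}$ be the space of formal real linear combinations of such contractions.
For $I\in\sC_{p,\ell}$, let $\cI$ be the result of replacing each $\nabla^jW$ by $\cnabla^j\cRm$.
A type $(p',\ell')\neq(p,\ell)$ is \defn{lower} than $(p,\ell)$ if $p'\geq p$ and $\ell'\leq\ell$.
Since $p'\leq\ell'$, only finitely many types are lower than a given one.

\begin{proposition}
 \label{prop:straight}
 If $I\in\sC_{p,\ell}$, then $\cI$ is straight.
 More precisely, there are $I^{(a)}\in\sC_{p,\ell-a}$ such that, for all Einstein metrics,
 \[
  \cI=\tau^{-2\ell}\pi^\ast I^\flat, \qquad I^\flat:=I+\sum_{a\geq1}\lambda^aI^{(a)} .
 \]
\end{proposition}

\begin{proof}
 The metric $\cg$ is a warped product over the flat plane with metric $2\,dt\,d(t\rho)$.
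 The function $\tau$ is linear on this plane and $|d\tau|^2=2\lambda$.
 Hence $\theta:=d\tau/\tau$ satisfies
 \[
  \cnabla\theta=2\lambda\pi^\ast g-\theta\otimes\theta, \qquad \cnabla\pi^\ast\alpha=\pi^\ast\nabla\alpha-\theta\otimes\pi^\ast\alpha-\pi^\ast\alpha\otimes\theta
 \]
 for all one-forms $\alpha$ on $M$.
 By induction, $\tau^{-2}\cnabla^j\cRm-\pi^\ast\nabla^jW$ is a universal linear combination of permutations of the tensors
 \[
  \lambda^a\,\theta^{\otimes b}\otimes\pi^\ast\bigl(g^{\otimes a}\otimes\nabla^{j-2a-b}W\bigr), \qquad (a,b)\neq(0,0).
 \]
 Now contract.
 The form $\theta$ is orthogonal to all pullbacks, $|\theta|^2=2\lambda\tau^{-2}$, and on pullbacks $\cg^{-1}=\tau^{-2}g^{-1}$.
 This gives the stated formula.
 Since $\lambda$ is a constant multiple of the scalar curvature, $I^\flat$ is a Riemannian invariant of weight $-2\ell$.
\end{proof}

We now encode the leading part of a contraction as a polynomial.
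Let $V:=\bC^n$ with its standard bilinear form.
Call $(k,v)\in V\times V$ \defn{isotropic} if $k\cdot k=k\cdot v=v\cdot v=0$, and set
\[
 \sT:=\bC[k,v]/(k\cdot k,\,k\cdot v,\,v\cdot v).
\]
Let $\sT_j$ be the part of degree $j$ in $v$.
The operator $G:=k\cdot\partial_v$ is $\bC[k]$-linear, and it is the raising operator for the action of $\mathfrak{sl}_2$ on $\sT$ which mixes $k$ and $v$.
Define the $\bC[k]$-module
\[
 \sW:=\ker(G\colon\sT_2\to\sT_1).
\]
The kernel of $G$ on $\bC[k,v]$ is generated by the components of $k$ and $k\wedge v$.
By complete reducibility under $\mathfrak{sl}_2$, it follows that $\sW$ is spanned by the components of
\[
 w_j(k,v):=k^{\otimes j}\otimes(k\wedge v)\otimes(k\wedge v), \qquad j\geq0 .
\]

Let $\bW_j\subset V^{\otimes(j+4)}$ consist of the totally trace-free tensors that are symmetric in their first $j$ indices, have curvature symmetries in their last four, and satisfy the second Bianchi identity.
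This is the irreducible $O(n)$-module with Young diagram $(j+2,2)$; see~\cite{FKWC}.
It is therefore spanned by the $w_j(k,v)$ with $(k,v)$ isotropic, and $\sW\cong\bigoplus_j\bW_j^\ast$.

The \defn{symbol} $\sigma(I)\in S^p\sW$ of $I\in\sC_{p,\ell}$ is obtained by replacing the $i$-th factor $\nabla^{j_i}W$ by $w_{j_i}(k_i,v_i)$ and symmetrizing in $i$.
It has degree $2\ell$ in the $k_i$.
The same definition applies to one-forms $F$ with $p$ factors, and
\[
 \sigma(\divsymb F)=P\cdot\sigma(F), \qquad P:=k_1+\dots+k_p .
\]
Let $\sB_{p,\ell}$ be the quotient of $\sigma(\sC_{p,\ell})$ by the symbols of such divergences.
By averaging over $O(n)$ and applying Weyl's theorem on invariants, $\sigma(I)$ is zero in $\sB_{p,\ell}$ if and only if it belongs to $\sum_aP_a\,S^p\sW$.

Schur's lemma shows that $\sB_{1,\ell}=0$, and that $\sigma(\sC_{2,\ell})$ is spanned by $(k_1\cdot k_2)^{\ell-2}\sigma(|W|^2)$.
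Since $2k_1\cdot k_2=P\cdot P$ when $p=2$, we get $\sB_{2,\ell}=0$ for $\ell>2$.

Fix elements $I_\beta\in\sC_{p_\beta,\ell_\beta}$ whose symbols form a basis of $\bigoplus_{p,\ell}\sB_{p,\ell}$.
We take the only one with $p_\beta=2$ to be $\Pf_2(W)=\frac18|W|^2$.
When $2\ell_\beta\leq n$, set
\[
 \mI_\beta:=i^\ast\bigl(\cDelta^{n/2-\ell_\beta}\cI_\beta\bigr)\in\Conf .
\]

\begin{lemma}
 \label{lem:zero-symbol}
 Let $I\in\sC_{p,\ell}$ satisfy $\sigma(I)=0$.
 At normalized Einstein metrics, $I$ is a sum of contractions of lower type.
 If $2\ell\leq n$, then $\cI$ is a sum of contractions with more than $p$ factors and of contractions with a Ricci factor.
\end{lemma}

\begin{proof}
 By the Ricci and Bianchi identities, at a normalized Einstein metric $\nabla^jW$ satisfies the linear conditions defining $\bW_j$ up to terms that are linear in $\nabla^{j-2}W$ or quadratic in $W$.
 So, modulo lower types, we may replace each factor of $I$ by its projection to $\bW_j$.
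 The result is a polynomial on $\bigoplus_j\bW_j$.
 Its polarization vanishes on the spanning set $\{w_j(k,v)\}$, so it is zero.

 The symbol is a polynomial in the inner products of $2p$ vectors.
 If $2p\leq n$, then every complex symmetric $2p\times2p$ matrix is a Gram matrix in $\bC^n$, so the symbol also vanishes in dimension $n+2$.
 The same argument now applies to $\cI$, with error terms that are quadratic in $\cRm$ or involve the Ricci tensor.
\end{proof}

\begin{proposition}
 \label{prop:span}
 \leavevmode
 \begin{enumerate}
  \item For each scalar Riemannian invariant $I$ there are finitely many constants $a_\beta$ and a natural one-form $F$ such that, at normalized Einstein metrics,
  \[
   I=I(\bH)+\sum a_\beta I_\beta^\flat+\divsymb F .
  \]
  If $I$ is admissible, then only indices with $2\ell_\beta\leq n$ occur.
  \item If $I\in\sC_{p,\ell}$ and $2\ell\leq n$, then $i^\ast(\cDelta^{n/2-\ell}\cI)$ is congruent modulo $\mD$ to a linear combination of the $\mI_\beta$ with $p_\beta\geq p$.
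  In particular, the $\mI_\beta$ span $\Conf/\mD$.
 \end{enumerate}
\end{proposition}

\begin{proof}
 At normalized Einstein metrics, $I-I(\bH)$ is a sum of contractions of the tensors $\nabla^jW$.
 So in both parts we may take $I\in\sC_{p,\ell}$ and induct on the type.
 Choose constants $a_\beta$ and a one-form $F$ with $p$ factors such that $I-\sum a_\beta I_\beta-\divsymb F\in\sC_{p,\ell}$ has zero symbol.
 Part (i) follows from Lemma~\ref{lem:zero-symbol}, because $I_\beta^\flat-I_\beta$ has lower type.

 For (ii), Lemma~\ref{lem:zero-symbol} reduces us to considering $i^\ast(\cDelta^{n/2-\ell}\cnabla^A\cF_A)$.
 By Section~\ref{sec:bg}, we have $\cX^A\cF_A=\cS$ for some $S\in\sC_{p,\ell-1}$.
 Since $\cX\cS=(2-2\ell)\cS$, the natural one-form $\cT:=\cF+(2\ell-2)^{-1}d\cS$ is annihilated by $\cX$.
 Therefore
 \[
  i^\ast\bigl(\cDelta^{n/2-\ell}\cnabla^A\cF_A\bigr)\equiv-\frac1{2\ell-2}\,i^\ast\bigl(\cDelta^{n/2-\ell+1}\cS\bigr) \mod\mD,
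 \]
 and $S$ has lower type.
\end{proof}

\section{Symbols that vanish at total momentum zero}
\label{sec:symbols}

Let $Z_p$ be the variety of $p$-tuples of isotropic pairs $(k_i,v_i)$ with $P=\sum k_i=0$.
Let $Z_p^\circ\subset Z_p$ be the subset on which every $k_i$ is nonzero.
The symbol of a divergence vanishes on $Z_p$.
So does the symbol of $\Pf_p(W)$, which is a nonzero multiple of the Gram determinant of $k_1,v_1,\dotsc,k_p,v_p$.
In this section we prove the converse.

\begin{proposition}
 \label{prop:symbols}
 Let $p\geq3$, and let $I\in\sC_{p,\ell}$ be such that $\sigma(I)$ is nonzero in $\sB_{p,\ell}$ but vanishes on $Z_p^\circ$.
 Then $\ell=p\leq n/2$ and $I$ is a nonzero multiple of $\Pf_p(W)$.
\end{proposition}

We regard tensor products over $\bC$ of graded $\bC[k]$-modules, and their symmetric and exterior powers, as modules over $\bC[P]$.
For such a module $\mathsf N$, let $H_j(\mathsf N)$ be the homology of the Koszul complex $\Lambda^\bullet V\otimes\mathsf N$ of $P_1,\dotsc,P_n$.
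We give $\Lambda^jV$ degree $j$.
Thus $H_0(\mathsf N)=\mathsf N/\sum_aP_a\mathsf N$ and $H_j(\bC)=\Lambda^jV$.

\begin{lemma}
 \label{lem:koszul}
 If $j,m\geq1$ and $j+m\geq4$, then $H_j(\sT^{\otimes m})=0$.
 If $m\geq3$, then an element of $\sT^{\otimes m}$ that vanishes on $Z_m^\circ$ is zero in $H_0(\sT^{\otimes m})$.
\end{lemma}

\begin{proof}
 For a null vector $k$, the set of $v$ with $(k,v)$ isotropic has dimension $n-2$ if $k\neq0$, and dimension $n-1$ if $k=0$.
 Hence $\sT^{\otimes m}$ is a complete intersection of dimension $m(2n-3)$.
 In particular it is Cohen--Macaulay, so $H_j(\sT^{\otimes m})=0$ for $j>n-\operatorname{codim}Z_m$.
 We have $\dim Z_1=n-1$ and $\dim Z_2=3n-5$.
 The codimensions are $n-2$ and $n-1$, which proves the first claim for $m\leq2$.

 Let $m\geq3$, and consider the stratum of $Z_m$ on which exactly $s$ of the $k_i$ are nonzero.
 Where these vectors are not all collinear, the sum map on the product of $s$ punctured null cones is a submersion.
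 This part of the stratum thus has dimension
 \[
  m(2n-3)-n-(m-s)(n-2).
 \]
 The locus where all $k_i$ lie on one line has dimension at most $m(n-1)+n-3$.
 This is less than $m(2n-3)-n$, because $m(n-2)-2n+3\geq n-3>0$.
 So $Z_m$ has codimension $n$, which proves the first claim.

 It also follows that, at the generic point of each component of $Z_m$, the $k_i$ are nonzero and not all collinear, and no $v_i$ is proportional to $k_i$.
 The defining equations have independent differentials there.
 Thus $H_0(\sT^{\otimes m})$ is Cohen--Macaulay and generically reduced, hence reduced, and $Z_m^\circ$ is dense in $Z_m$.
\end{proof}

Define $N_j^m:=H_j(S^m\sW)$ if $m=0$, or if $j\geq1$ and $j+m\geq4$.
For $m\geq3$, define $N_0^m$ to be the kernel of $H_0(S^m\sW)\to H_0(S^m\sT_2)$.

\begin{lemma}
 \label{lem:descent}
 Whenever it is defined, $N_j^m$ is concentrated in degree $j+2m$, and as an $O(n)$-module it is a subquotient of $\Lambda^{j+2m}V\otimes(\Lambda^2V)^{\otimes m}$.
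\end{lemma}

\begin{proof}
 Grade $\sT_2$ by the degree in $k$, and $\sT_1$ by the degree in $k$ minus one, so that $G$ preserves degrees.
 In degree $d$, the map $G\colon\sT_2\to\sT_1$ raises the $\mathfrak{sl}_2$-weight from $d-2$ to $d$.
 It is therefore surjective for $d\geq1$.
 Its cokernel $\sF$ consists of $V$ in degree $-1$ and $\Lambda^2V$ in degree $0$.
 Its kernel $\sW$ begins in degree $2$.

 We induct on $m$, the case $m=0$ being clear.
 The $m$-th symmetric power of the complex $\sT_2\to\sT_1$ has terms $C^q=S^{m-q}\sT_2\otimes\Lambda^q\sT_1$.
 Its cohomology modules are $S^{m-q}\sW\otimes\Lambda^q\sF$.
 Let $\mathcal H_j$ be the homology of the double complex $\Lambda^aV\otimes C^q$ in total degree $j=a-q$.

 Each $C^q$ is a direct summand of $\sT^{\otimes m}$.
 Taking Koszul homology first and using Lemma~\ref{lem:koszul}, we see that $\mathcal H_j=0$ if $j\geq1$ and $j+m\geq4$, and that $\mathcal H_0$ embeds in $H_0(C^0)$ if $m\geq3$.
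 In both cases $N_j^m$ is the kernel of the natural map $H_j(S^m\sW)\to\mathcal H_j$.

 This map is an edge map of the other spectral sequence, whose second page is $H_a(S^{m-q}\sW\otimes\Lambda^q\sF)$.
 The differentials arriving at $(a,q)=(j,0)$ start at $(j+q+1,q)$ with $1\leq q\leq m$.
 Filter $\Lambda^q\sF$ by degree, so that $P$ acts trivially on the successive quotients.
 We find that, as a graded $O(n)$-module, $N_j^m$ is a subquotient of
 \[
  \bigoplus_{q=1}^m H_{j+q+1}(S^{m-q}\sW)\otimes\Lambda^q\sF=\bigoplus_{q=1}^m N_{j+q+1}^{m-q}\otimes\Lambda^q\sF .
 \]
 The equality holds because $j+m+1\geq4$.
 By induction, the $q$-th summand lies in degrees at most $j+2m+1-q$.
 But $H_j(S^m\sW)$ lies in degrees at least $j+2m$.
 So only $N_{j+2}^{m-1}\otimes\Lambda^2V$, in degree $j+2m$, contributes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:symbols}]
 By Lemma~\ref{lem:koszul}, the symbol $\sigma(I)$ represents a nonzero invariant element of $N_0^p$.
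 Lemma~\ref{lem:descent} gives $\ell=p$.
 A nonzero complete contraction of $\Lambda^{2p}V\otimes(\Lambda^2V)^{\otimes p}$ pairs each index of the first factor with an index of the others, and all such contractions agree up to sign.
 Hence $2p\leq n$ and the invariants in $N_0^p$ span a line.

 For $2p\leq n$ the symbol of $\Pf_p(W)$ is nonzero, since there are nonsingular symmetric $2p\times2p$ matrices whose diagonal $2\times2$ blocks vanish.
 It therefore spans this line, as $H_0(S^p\sW)=S^p\sW$ in degree $2p$.
 Finally, a polynomial in $W$ is determined by its symbol.
\end{proof}

\section{Renormalized integrals near hyperbolic space}
\label{sec:perturb}

We first replace renormalized integrals by convergent ones.
Set
\[
 L:=\prod_{j=1}^{n/2-1}\bigl(1+c_j^{-1}\Delta\bigr).
\]
For admissible weights, the first claim below is~\cite[Lemma~4.1]{CKLTY}.
The parity argument goes back to Albin~\cite{Albin}.

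\begin{lemma}
 \label{lem:parity}
 Let $F$ be a natural one-form and let $I$ be a scalar Riemannian invariant, of any weights.
 On a Poincar\'e--Einstein manifold, $\Rint\divsymb F\dvol=0$ and $LI-I(\bH)=O(r^n)$.
 In particular,
 \begin{equation}
  \label{eqn:convergent}
  \Rint I\dvol=I(\bH)\,\mV+\int_M\bigl(LI-I(\bH)\bigr)\dvol .
 \end{equation}
\end{lemma}

\begin{proof}
 Let $u$ be $I$ or $F(r\partial_r)$.
 In coordinates, $u$ is a polynomial in $g_r^{-1}$ and the $r^{a+|\alpha|}\partial_r^a\partial_x^\alpha g_r$.
 If $g_r$ is even in $r$, then so is $u$, because $r\mapsto-r$ is an isometry preserving $r\partial_r$.
 The term $r^{n-1}\gamma^{(n-1)}$ in Equation~\eqref{eqn:expansion} changes $u$, modulo $O(r^n)$, by $r^{n-1}$ times an $O(n-1)$-invariant linear function of $\gamma^{(n-1)}$.
 Such a function is a multiple of the trace, and so vanishes.
 Thus $u$ has no odd terms of order less than $n$, and the same holds for $\dvol_{g_r}$.
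 Hence the boundary term $\varepsilon^{1-n}\int F(r\partial_r)\dvol_{g_\varepsilon}$ has zero finite part.

 Next, $I-I(\bH)=O(r^2)$, and $\Delta(r^{2j}u)=-c_jr^{2j}u+O(r^{2j+1})$ for smooth $u$.
 So if $1\leq j<n/2$, then $1+c_j^{-1}\Delta$ maps a natural scalar that is $O(r^{2j})$ to one that is $O(r^{2j+1})$, hence $O(r^{2j+2})$.
 This proves the second claim.
 Equation~\eqref{eqn:convergent} follows because $LI-I$ is a natural divergence.
\end{proof}

We now work in the half-space model $g_0=r^{-2}g_{\mathrm E}$, where $g_{\mathrm E}=dr^2+dx^2$ and $x\in\bR^{n-1}$.
Set $\nu:=n/2-1$.
Let $f$ be the decaying solution of
\[
 f''-\frac{n-2}{r}f'=f, \qquad f(0)=1 .
\]
It is a multiple of $r^{\nu+1/2}K_{\nu+1/2}(r)$, where $K_{\nu+1/2}$ is the modified Bessel function.
Hence $f$ is $e^{-r}$ times a polynomial of degree $\nu$.
Its Taylor coefficients satisfy $j(j-n+1)f_j=f_{j-2}$.
Since $f$ is not even, its first nonzero odd coefficient is $f_{n-1}$.

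Let $\xi\in\bR^{n-1}\setminus\{0\}$ and $\kappa:=|\xi|$.
Call a complex symmetric $(n-1)\times(n-1)$ matrix $A$ \defn{transverse} if it is trace-free and $A\xi=0$.
Then $h=r^{-2}H$ with $H=Af(\kappa r)e^{i\xi\cdot x}$ solves the linearized Einstein equation at $g_0$; we call it a \defn{mode}.
A \defn{packet} is a superposition $h=r^{-2}H$ with
\[
 H=\int A(\xi)f(|\xi|r)e^{i\xi\cdot x}\,d\xi,
\]
where $A(\xi)$ is transverse, smooth, and compactly supported in $\bR^{n-1}\setminus\{0\}$.
The components of $H$ are Schwartz functions on the closed half-space.

Let $\dot W$ denote the linearized Weyl tensor of $h$.
Suppose that $I$ is a sum of contractions with at least $p$ factors.
Define $I_{(p)}(h)$ by discarding the terms with more than $p$ factors and replacing each $\nabla^jW$ by $\nabla^j\dot W$, computed with respect to $g_0$.

\begin{lemma}
 \label{lem:family}
 Let $h$ be a real packet, and let $I$ be a sum of contractions with at least $p\geq2$ factors.
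 There are Poincar\'e--Einstein metrics $g_s=g_0+sh+O(s^2)$ on the ball, whose compactifications converge in $C^2$ as $s\to0$, such that
 \[
  \lim_{s\to0}s^{-p}\,\Rint I^{g_s}\dvol_{g_s}=\fp\int_{r>\varepsilon}I_{(p)}(h)\dvol_{g_0}.
 \]
\end{lemma}

\begin{proof}
 Let $\gamma_s^{(2j)}$ be the coefficients in Equation~\eqref{eqn:expansion} determined by the boundary metric $dx^2+sH(0,\cdot)$, and let $\dot\gamma^{(2j)}$ be their derivatives at $s=0$.
 Since $h$ solves the linearized equation, $H=\sum r^{2j}\dot\gamma^{(2j)}+O(r^{n-1})$.
 Let $\psi(r)$ be a cutoff function equal to one near zero, and set
 \[
  g_s^\circ:=g_0+sh+r^{-2}\psi(r)\sum_{j=1}^{n/2-1}r^{2j}\bigl(\gamma_s^{(2j)}-s\dot\gamma^{(2j)}\bigr).
 \]
 The components of $r^2(g^\circ_s-g_0)$ are Schwartz.
 So $g_s^\circ$ is a smooth family of smoothly conformally compact metrics on the ball.
 Let $y$ be a smooth defining function for the ball.
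 By construction, $\Ric+(n-1)g$ is $O(s^2y^{n-1})$ at $g_s^\circ$, together with all of its covariant derivatives.

 Fix $\mu\in(n-2,n-1)$ and a large integer $N$.
 Consider the Einstein equation for $g_s^\circ+q$ in the gauge of Graham and Lee~\cite{GL}, with background metric $g_s^\circ$.
 Its linearization in $q$ at $(s,q)=(0,0)$ is $\frac12(\Delta_L+2(n-1))$, where $\Delta_L$ is the nonnegative Lichnerowicz Laplacian.
 This operator is an isomorphism $y^\mu C^{N+2,\alpha}\to y^\mu C^{N,\alpha}$ of weighted H\"older spaces of $g_0$~\cite[Theorem~C and Proposition~D]{Lee}.
 The implicit function theorem gives a solution $q_s=O(s^2)$ in $y^\mu C^{N+2,\alpha}$.
 For small $s$ the metric $g_s:=g_s^\circ+q_s$ has negative Ricci curvature, so it is Einstein by~\cite[Lemma~2.2]{GL}.
 Since $\mu>2$, it is Poincar\'e--Einstein and its compactification converges in $C^2$.

 By the Leibniz rule, $LI$ is a sum of contractions with at least $p$ factors.
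 Conformal invariance of the Weyl tensor gives $|\nabla^jW|=O(sy^2)$ at $g_s^\circ$.
 Passing to $g_s$ changes $\nabla^jW$ by $O(s^2y^\mu)$.
 As $p\geq2$, we get
 \[
  (LI)^{g_s}-(LI)^{g_s^\circ}=O(s^{p+1}y^{\mu+2}), \qquad \mu+2>n .
 \]
 The function $(LI)^{g_s^\circ}$ is jointly smooth in $s$ and on the closed ball, and it vanishes to order $p$ at $s=0$.
 For each $s$ it is $O(y^n)$, by the last display and Lemma~\ref{lem:parity}.
 It is therefore $s^py^n$ times a smooth function.
 Hence $s^{-p}y^{-n}(LI)^{g_s}$ converges uniformly to $y^{-n}L(I_{(p)}(h))$.
 By Equation~\eqref{eqn:convergent}, the limit in the statement equals $\int L(I_{(p)}(h))\dvol_{g_0}$.

 Finally, set $u(r):=\int I_{(p)}(h)\,dx$.
 On functions of $r$ we have $\Delta u=r^n(r^{2-n}u')'$ and $\Delta r^j=j(j-n+1)r^j$.
 Since $Lu=O(r^n)$ and $Lr^{n-1}=r^{n-1}$, neither $u$ nor any $\Delta^ju$ has a Taylor term of order $n-1$.
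 Hence $\fp\int_\varepsilon^\infty r^{-n}\Delta^ju\,dr=0$ for $j\geq1$, which completes the proof.
\end{proof}

Let $u(h_1,\dotsc,h_p)$ be a multilinear combination of complete contractions of the tensors $\nabla^jh_i$.
Evaluate it at modes with data $(\xi_i,A_i)$ such that $\sum\xi_i=0$.
The connection coefficients of $g_0$ in the frame $r\partial_a$ are constant.
So the result is $U(r)e^{-Er}$, where
\[
 E:=\kappa_1+\dots+\kappa_p
\]
and $U=\sum U_jr^j$ is a polynomial in $r$ and the $\xi_i,\kappa_i,A_i$.
The \defn{kernel} of $u$ is
\[
 K_u:=\fp\int_\varepsilon^\infty r^{-n}U(r)e^{-Er}\,dr .
\]
For packets, $\fp\int_{r>\varepsilon}u\dvol_{g_0}$ is a nonzero constant times the integral of $K_u(\xi_i,A_i(\xi_i))$ over $\{\sum\xi_i=0\}$.
By the kernel of $I_{(p)}$ we mean that of its polarization.
Real packets span all packets over $\bC$.
By polarizing and then concentrating the $A_i(\xi)$, we see that $\fp\int_{r>\varepsilon}I_{(p)}(h)\dvol_{g_0}$ vanishes for all real packets only if the kernel of $I_{(p)}$ is zero.

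Call a kernel \defn{negligible} if it equals $B_0+B_1\log E$ for polynomials $B_0,B_1$ in the $\xi_i,\kappa_i,A_i$.
The kernel of a divergence is the finite part of a boundary term, and so is a polynomial.
In general, termwise integration shows that, modulo negligible kernels,
\begin{equation}
 \label{eqn:poles}
 K_u\equiv\sum_{j\geq0}j!\,U_{n+j}E^{-j-1}.
\end{equation}

\begin{lemma}
 \label{lem:pole}
 Let $p\geq3$.
 Suppose that $K_u$ is negligible and that $U$ has degree at most $d$ in $r$, where $d\geq n$.
 Then $U_d=0$ at all complex data with $\sum\xi_i=0$, $\kappa_i^2=\xi_i\cdot\xi_i\neq0$, $A_i$ transverse, and $E=0$.
\end{lemma}

\begin{proof}
 By hypothesis, the right side of~\eqref{eqn:poles} equals some $B_0+B_1\log E$ at real data.
 Rescale $(\xi_i,\kappa_i)$ by $c>0$.
 Since $\log c$ is not a rational function of $c$, we get $B_1=0$.
 Multiplying by $E^{d-n+1}$ gives an identity $U_d=EB$ at real data, with $B$ a polynomial.

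 On the space $\{\sum\xi_i=0\}$, the quadratic forms $\xi_i\cdot\xi_i$ are irreducible and pairwise nonproportional, because $n-1\geq3$ and $p\geq3$.
 So the covering $\{\kappa_i^2=\xi_i\cdot\xi_i\neq0\}$ of the complement of these quadrics is connected.
 The transverse matrices form a vector bundle over it.
 The identity $U_d=EB$ therefore extends to all complex data by analytic continuation.
\end{proof}

\begin{proposition}
 \label{prop:independent}
 Let $I=\sum a_\beta I_\beta^\flat$ be a nontrivial finite linear combination, with $\lambda=-1/2$, and let $p:=\min\{p_\beta:a_\beta\neq0\}$.
 Then the kernel of $I_{(p)}$ is nonzero.
 If $p\geq3$, then it is not negligible.
\end{proposition}

\begin{proof}
 The linearized Weyl tensor of $g_{\mathrm E}$ in the direction $H=\phi A$, where $\phi:=f(\kappa r)e^{i\xi\cdot x}$, is computed directly.
 It shows that, in the frame $r\partial_a$,
 \begin{equation}
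  \label{eqn:weyl-mode}
  \dot W=-\tfrac12r^2\bigl(\partial^2\phi-r^{-1}\phi_r\,g_{\mathrm E}\bigr)\wedge A ,
 \end{equation}
 where $\wedge$ is the Kulkarni--Nomizu product.

 \emph{Step 1: The case $p=2$.}
 Here $I_{(2)}$ is a nonzero multiple of $|\dot W|^2$.
 Take $\xi_1=-\xi_2$ of unit length, $A_1=v\otimes v$, and $A_2=\bar v\otimes\bar v$, where $v\neq0$ is null and orthogonal to $\xi_1$.
 Only the restriction of $\partial^2\phi-r^{-1}\phi_rg_{\mathrm E}$ to $\{v,\bar v\}^\perp$ contributes to~\eqref{eqn:weyl-mode}.
 With $z:=f'/r$, its squared norm is
 \[
  (f+(n-3)z)^2+2(f')^2+(f+z)^2+(n-4)z^2 .
 \]
 By the equation for $f$, the product of this with $r^{4-n}$ is the derivative of
 \[
  2r^{4-n}ff'+(n-3)r^{3-n}(f')^2-(n-3)r^{2-n}ff'-r^{3-n}f^2 .
 \]
 Only the third term has a constant term at $r=0$.
 Thus the kernel is a nonzero multiple of $(n-3)(n-1)f_{n-1}\neq0$.

 \emph{Step 2: The leading pole.}
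 Let $p\geq3$, and suppose that the kernel is negligible.
 Let $\ell$ be the largest $\ell_\beta$ with $a_\beta\neq0$ and $p_\beta=p$.
 Let $J\in\sC_{p,\ell}$ be the sum of the corresponding terms $a_\beta I_\beta$.
 Then $\sigma(J)$ is nonzero in $\sB_{p,\ell}$.

 Set $k:=(-\kappa,i\xi)$, and take $A=v\otimes v$ with $(k,v)$ isotropic and $v$ having zero $r$-component.
 By~\eqref{eqn:weyl-mode}, the tensor $\nabla^j\dot W$ is $e^{-\kappa r+i\xi\cdot x}$ times a polynomial in $r$ of degree at most $\nu+j+2$.
 The coefficient in that degree is $c\kappa^\nu w_j(k,v)$, where $c\neq0$ does not depend on $j$.
 So for $I_{(p)}$ the polynomial $U$ has degree at most $d:=p\nu+2\ell\geq n$, and $U_d$ is a nonzero multiple of $\sigma(J)\prod\kappa_i^\nu$.

 By Lemma~\ref{lem:pole}, $\sigma(J)$ vanishes at those points of $Z_p$ where every $k_i$ has nonzero $r$-component and every $v_i$ has zero $r$-component.
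 Any point of $Z_p^\circ$ can be brought to this form by an element of $O(n,\bC)$ followed by substitutions $v_i\mapsto v_i+a_ik_i$.
 These operations preserve $\sigma(J)$, so it vanishes on $Z_p^\circ$.
 Proposition~\ref{prop:symbols} now gives $\ell=p\leq n/2$.
 No type with $p$ factors has smaller $\ell$, so $I_{(p)}$ is a nonzero multiple of $\Pf_p(\dot W)$.

 \emph{Step 3: The exceptional case.}
 A solution of the linearized Einstein equation at $g_0$ satisfies
 \[
  \dot W_{ab}{}^{cd}=-2\nabla_{[a}\nabla^{[c}h_{b]}{}^{d]}+2\delta_{[a}^{[c}h_{b]}{}^{d]}, \qquad \nabla_{[e}\dot W_{ab]}{}^{cd}=0 .
 \]
 Insert the first identity into the last factor of the polarization of $\Pf_p(\dot W)$.
 By the second identity, the term with derivatives of $h_p$ is a divergence.
 The remaining term is a nonzero multiple of $(n-2p+1)u$, where
 \[
  u:=\delta^{a_1\dotsm a_{2p-1}}_{b_1\dotsm b_{2p-1}}(\dot W_1)_{a_1a_2}{}^{b_1b_2}\dotsm(\dot W_{p-1})_{a_{2p-3}a_{2p-2}}{}^{b_{2p-3}b_{2p-2}}(h_p)_{a_{2p-1}}{}^{b_{2p-1}}
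 \]
 and $\delta$ is the skew-symmetrized Kronecker symbol.
 Hence $K_u$ is negligible.

 For $u$, the polynomial $U$ has degree at most $p\nu+2p-2\geq n$.
 The coefficient in that degree is a nonzero multiple of $\Gamma\prod\kappa_i^\nu$, where $\Gamma$ is the Gram determinant of $k_1,\dotsc,k_{p-1},v_1,\dotsc,v_p$.
 On $Z_p$, the function $\Gamma$ is preserved by the operations used in Step~2.
 So Lemma~\ref{lem:pole} implies that $\Gamma=0$ on $Z_p^\circ$.

 This is false.
 Since $2p-1\leq n$, we may choose the $2p-1$ vectors so that, with $k_p:=-k_1-\dots-k_{p-1}$ and indices taken modulo $p$,
 \[
  k_i\cdot k_j=0, \qquad v_i\cdot v_j=1-\delta_{ij}, \qquad v_i\cdot k_j=\delta_{j,i+1}-\delta_{j,i+2}.
 \]
 As $p\geq3$, this is a point of $Z_p^\circ$.
 Suppose that $\sum x_iv_i+\sum y_jk_j$, with $y_p=0$, is orthogonal to all of these vectors.
 Pairing with the $k_j$ shows that the $x_i$ are equal.
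 Pairing with $\sum v_i$ shows that they vanish.
 Pairing with the $v_i$ then shows that the $y_j$ vanish.
 Hence $\Gamma\neq0$ at this point.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:vanishing}, and~\ref{thm:intersection}}
\label{sec:proofs}

\begin{lemma}
 \label{lem:basis}
 The functionals $\mV$ and $\Rint I_\beta^\flat\dvol$ are linearly independent on the Poincar\'e--Einstein metrics in any neighborhood of the hyperbolic metric, in the sense of Theorem~\ref{thm:vanishing}(ii).
\end{lemma}

\begin{proof}
 On hyperbolic space every $I_\beta^\flat$ vanishes, while $\mV=(-2\pi)^{n/2}/(n-1)!!\neq0$.
 So $\mV$ does not occur in any linear relation.
 Suppose that $I=\sum a_\beta I_\beta^\flat$ is nontrivial and that $\Rint I\dvol$ vanishes on the neighborhood.
 Let $p$ be as in Proposition~\ref{prop:independent}.
 By Lemma~\ref{lem:family}, the kernel of $I_{(p)}$ is zero, contradicting that proposition.
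\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
 Lemma~\ref{lem:parity} shows that (iii) implies (i), which clearly implies (ii).
 Assume (ii), and decompose $I$ as in Proposition~\ref{prop:span}(i).
 By Lemmas~\ref{lem:parity} and~\ref{lem:basis}, the constant $I(\bH)$ and all $a_\beta$ vanish.
 This is (iii).
\end{proof}

Proposition~\ref{prop:straight}, Equation~\eqref{eqn:laplacians}, and Lemma~\ref{lem:parity} give
\begin{equation}
 \label{eqn:convert}
 \int_M\mI_\beta\dvol=b_{\ell_\beta}\,\Rint I_\beta^\flat\dvol \qquad\text{if } 2\ell_\beta\leq n .
\end{equation}
This is~\cite[Theorem~1.4]{CKLTY} applied to $I_\beta^\flat$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:intersection}]
 Decompose an admissible $I$ as in Proposition~\ref{prop:span}(i).
 Then $\mI:=\sum a_\beta b_{\ell_\beta}^{-1}\mI_\beta$ satisfies Equation~\eqref{eqn:main}.

 Now let $\mI\in\Conf$.
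 We claim that the following are equivalent:
 (a) $\mI\in\mD$;
 (b) $\mI\in\Div$;
 (c) $\int_M\mI\dvol=0$ on every Poincar\'e--Einstein manifold.
 Indeed, (a) implies (b) by~\cite[Proposition~3.10]{CKLTY}, and (b) implies (c) by Lemma~\ref{lem:parity}.
 Assume (c).
 By Proposition~\ref{prop:span}(ii), we have $\mI\equiv\sum a_\beta\mI_\beta$ modulo $\mD$.
 Equation~\eqref{eqn:convert} and Lemma~\ref{lem:basis} force every $a_\beta$ to vanish, giving (a).
 The claim yields both Theorem~\ref{thm:intersection} and the uniqueness in Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
 \label{rk:algorithm}
 No basis is needed to compute $\mI$.
 Given $I\in\sC_{p,\ell}$ with $2\ell\leq n$, record the term $b_\ell^{-1}i^\ast(\cDelta^{n/2-\ell}\cI)$.
 Then repeat with each homogeneous part of $I-I^\flat$, which has lower type.
 For example, $(|\nabla W|^2)^\flat=|\nabla W|^2+16\lambda|W|^2$, so for $n\geq6$
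 \[
  \Rint|\nabla W|^2\dvol=\int_M i^\ast\Bigl(b_3^{-1}\cDelta^{n/2-3}|\cnabla\cRm|^2+8b_2^{-1}\cDelta^{n/2-2}|\cRm|^2\Bigr)\dvol .
 \]
\end{remark}

\begin{remark}
 \label{rk:sharp}
 By Lemma~\ref{lem:basis}, a formula of the form~\eqref{eqn:main} exists for a given $I$ if and only if no index with $2\ell_\beta>n$ occurs in Proposition~\ref{prop:span}(i).
 For instance, $|W|^{2m}$ can be taken as one of the $I_\beta$ when $m\geq2$, so it has no such formula if $4m>n$.
 Equation~\eqref{eqn:convergent} is a substitute that holds in all weights.
\end{remark}

\section{Applications}
\label{sec:applications}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
 The map is well defined by Lemma~\ref{lem:parity}.
 Theorem~\ref{thm:main}, applied to $\Pf$, shows that $\mV$ is in its image, since $\Pf(\bH)\neq0$.
 The same theorem then gives surjectivity.
 By Equation~\eqref{eqn:alexakis}, an element of the kernel is represented by $a\Pf+\mI$ with $\mI\in\Conf$.
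 Evaluating on hyperbolic space gives $a=0$.
 The uniqueness in Theorem~\ref{thm:main} gives $\mI\in\Div$.
\end{proof}

\begin{corollary}
 \label{cor:basis}
 The Pfaffian and the invariants $\mI_\beta$ with $2\ell_\beta\leq n$ form a basis of $\Integral/\Div$.
 In particular,
 \[
  \dim(\Integral/\Div)=1+\sum_{2\leq p\leq\ell\leq n/2}\dim\sB_{p,\ell}.
 \]
\end{corollary}

\begin{proof}
 They span by Equation~\eqref{eqn:alexakis} and Proposition~\ref{prop:span}(ii).
 They are independent by Equation~\eqref{eqn:convert} and Lemma~\ref{lem:basis}, since only the Pfaffian has nonzero renormalized integral on hyperbolic space.
\end{proof}

As a check, all $k_i\cdot k_j$ vanish on $Z_3$, so a symbol with three factors that is nonzero on $Z_3$ has degree at most six in the $k_i$.
Proposition~\ref{prop:symbols} therefore gives $\sB_{3,\ell}=0$ for $\ell>3$.
For $2p\leq n$ and $p=2,3,4$, the space $\sB_{p,p}$ of polynomials in $W$ has dimension $1,2,7$, respectively~\cite{FKWC}.
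Thus $\Integral/\Div$ has dimension $2,4,11$ for $n=4,6,8$.
The last number agrees with~\cite{ChenLu}.

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
 We have $Q\in\Integral$, and $Q=(n-1)!(2\lambda)^{n/2}$ at Einstein metrics~\cite{Gover}.
 Consider
 \begin{equation}
  \label{eqn:Q}
  \Pf-\frac{Q}{(n-2)!!}-\sum_{\ell=2}^{n/2}(-2)^{\ell-n/2}\frac{(\ell-1)!}{(n/2-1)!}\mP_{\ell,n}\in\Integral .
 \end{equation}
 Its renormalized integral vanishes on every Poincar\'e--Einstein manifold, by~\cite[Theorem~1.1]{CKLTY} and Albin's formula for the Pfaffian.
 By Corollary~\ref{cor:iso} it is a natural divergence.
 Integrate it over $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BR}]
 The only $\mI_\beta$ with $p_\beta=2$ is $\mP_{2,n}$.
 By Proposition~\ref{prop:span}(ii), the $\mP_{\ell,n}$ with $\ell\geq3$ are, modulo $\Div$, combinations of the other $\mI_\beta$.
 Since~\eqref{eqn:Q} is a divergence, we may replace $\mP_{2,n}$ by $Q$ in the basis of Corollary~\ref{cor:basis}.
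 The Euler--Lagrange tensors of $\Pf$ and $Q$ vanish at Einstein metrics.
 We may therefore assume that $I=\sum a_\beta\mI_\beta$ with every $p_\beta\geq3$, and we must show that $I=0$.

 Suppose not, and let $p:=\min\{p_\beta:a_\beta\neq0\}$.
 The ambient curvature vanishes at the flat metric.
 So for any symmetric two-tensor $H$, the density $I\dvol$ at $g_{\mathrm E}+sH$ equals
 \[
  \bigl(s^p\mL(H)+O(s^{p+1})\bigr)\,dr\,dx ,
 \]
 where $\mL$ is a homogeneous differential polynomial of degree $p$ with constant coefficients.
 The Euler--Lagrange tensor of $I$ at $g_{\mathrm E}+sH$ is then $s^{p-1}\mL'(H)+O(s^p)$, where $\mL'$ is the Euler--Lagrange expression of $\mL$.
 Integration by parts and Euler's identity give
 \[
  p\mL(H)=\langle H,\mL'(H)\rangle+\partial_aY^a(H)
 \]
 for some differential polynomials $Y^a$ with constant coefficients.

 Let $h=r^{-2}H$ be a real packet, and let $g_s$ be as in Lemma~\ref{lem:family}.
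 The Euler--Lagrange tensor of $I$ is conformally covariant, so it vanishes at $r^2g_s=g_{\mathrm E}+sH+O(s^2)$.
 Hence $\mL'(H)=0$.

 At normalized Einstein metrics, Equation~\eqref{eqn:laplacians} writes $I$ as $\sum a_\beta\prod_{j=\ell_\beta}^{n/2-1}(\Delta+c_j)I_\beta^\flat$.
 For this expression, conformal invariance gives
 \[
  I_{(p)}(h)\dvol_{g_0}=\mL(H)\,dr\,dx=p^{-1}\partial_aY^a(H)\,dr\,dx .
 \]
 The kernel of $I_{(p)}$ is thus a boundary term at $r=0$, and so is a polynomial.
 It differs from the kernel of $\bigl(\sum a_\beta b_{\ell_\beta}I_\beta^\flat\bigr)_{(p)}$ by the kernel of a divergence.
 The kernel of $\bigl(\sum a_\beta b_{\ell_\beta}I_\beta^\flat\bigr)_{(p)}$ is therefore negligible, contradicting Proposition~\ref{prop:independent}.
\end{proof}

\end{document}
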